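\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}[1]{\operatorname{Sym}\left( #1\right)}
\newcommand{\Nar}{\operatorname{Nar}}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Back points and the genus distribution of partitions]
{Back points of permutations and the genus distribution of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the joint distribution of the genus, the number of cycles and
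the number of back points of a permutation. Cori and Hetyei found this
distribution in genus one. In every genus it is given by a single formula,
built from Narayana numbers and Eulerian polynomials, which refines
Jackson's count of the factorizations of a long cycle. It follows that the
number of back points is asymptotically binomial in each fixed genus. Our
second main result is that the polynomial counting the partitions of an
$n$-element set into $k$ blocks by genus has only real zeros, for all $n$
and $k$. The genus distribution is therefore log-concave. We also show that
it obeys a local Gaussian limit law whenever $k\geq 2$ and $n-k$ tends to
infinity, with no other assumption on $k$.
\end{abstract}

\maketitle

\section*{Introduction}

The noncrossing partitions of G.\ Kreweras~\cite{Kreweras} are at the same
time the partitions and the permutations of genus zero. In positive genus
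the two families separate. The statistic that separates them is the number
of {\em back points}: a permutation of genus $g$ has between $0$ and $2g$
of them, and it represents a partition exactly when it has none. Back
points are a variant of the trisections on which G.\ Chapuy~\cite{Chapuy}
based his decomposition of unicellular maps.

When back points are ignored, permutations are well understood in every
genus. They were counted by D.\ M.\ Jackson~\cite{Jackson},
N.\ Adrianov~\cite{Adrianov}, and A.\ Goupil and G.\ Schaeffer~\cite{GS},
and G.\ Chapuy, V.\ F\'eray and \'E.\ Fusy~\cite{CFF} gave a bijective
model for them. R.\ Stanley~\cite{Stanley} proved that the polynomial
counting a conjugacy class by genus has only real zeros. These results use
the fact that the number of cycles is invariant under conjugation. The
number of back points is not, and much less is known about it. R.\ Cori and
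G.\ Hetyei~\cite{CH1} counted the permutations of genus one by cycles and
back points, and so proved a conjecture of M.\ Yip~\cite{Yip}. For
partitions, genus two was treated in~\cite{CH2,Zuber,Hock}, and data and
conjectures for higher genus are collected in~\cite{CZ}. Recurrences
involving excedances, an equivalent statistic, were found by R.\ Chen and
C.\ Reidys~\cite{CR}.

In this paper we count permutations by cycles and back points in all
genera, and we use the result to describe how the genus of a partition is
distributed. The count (Theorem~\ref{thm:main}) is Jackson's formula, with
the series $t/(1-t)$ replaced by the generating function of the Eulerian
polynomials. The partitions of an $n$-element set into $k$ blocks turn out
to have the same kind of property as Stanley's conjugacy classes: their
genus polynomial has only real zeros (Theorem~\ref{thm:zeros}). This leads
to a limit law for the genus that holds for every nondegenerate choice of
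$k$ (Theorem~\ref{thm:llt}).

Our method is a noncommutative version of the Gaussian integrals used to
count unicellular maps~\cite{HZ,HSS}. We replace the entries of a matrix
and their conjugates by variables and partial derivatives. The failure of
these to commute is what records the back points. Matrices with entries in
an enveloping algebra were used as random matrices by
P.\ Biane~\cite{Biane}. The measure on integer partitions that we meet is
the Meixner ensemble~\cite{Johansson}, and related moments of this ensemble
are computed in~\cite{CCO}.

The paper is organized as follows. Section~\ref{sec:defs} introduces the
enumerator we study. In Section~\ref{sec:ops} we express it as a trace of
differential operators, and in Section~\ref{sec:count} we evaluate this
trace. Section~\ref{sec:fixed} extracts the coefficients in a fixed genus.
There the formulas of~\cite{CH1} are recovered in a few lines, and the
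binomial limit law is proved. Section~\ref{sec:zeros} locates the zeros of
the genus polynomial of partitions, and Section~\ref{sec:random} contains
the local limit theorem. Remarks on duality and some open questions are in
Section~\ref{sec:concl}.

\section{Genus, cycles and back points}
\label{sec:defs}

\subsection{Permutations and partitions}
Let $\zeta_n=(1,2,\ldots,n)$, and let $z(\alpha)$ be the number of cycles
of $\alpha\in\Sym{n}$. We compose from right to left, and call
$\alpha^*=\alpha^{-1}\zeta_n$ the {\em dual} of $\alpha$. The {\em genus}
of $\alpha$ is the nonnegative integer $g(\alpha)$ defined by
$$
z(\alpha)+z(\alpha^*)=n+1-2g(\alpha).
$$
A partition of $\{1,\ldots,n\}$ is identified with the permutation whose
cycles are its blocks, each listed in increasing order.

An element $i$ is an {\em excedance} of $\alpha$ if $\alpha(i)>i$. It is a
{\em back point} if $\alpha(i)<i$ and $\alpha(i)$ is not the least element
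of its cycle. We write $\exc(\alpha)$ and $\bp(\alpha)$ for their numbers.
Thus $\alpha$ is a partition if and only if $\bp(\alpha)=0$. Each cycle has
exactly one element that is of neither kind. It is also shown
in~\cite[Section 1]{CH1} that $\bp(\alpha)+\bp(\alpha^*)=2g(\alpha)$.
Together these facts give
\begin{equation}
\label{eq:bp}
\bp(\alpha)=n-\exc(\alpha)-z(\alpha),\qquad
\bp(\alpha^*)=\exc(\alpha)+1-z(\alpha^*).
\end{equation}

\begin{definition}
For $n\geq 1$ we set
$$
F_n(a,b,u,v)=\sum_{\alpha\in\Sym{n}}
a^{z(\alpha)}\,b^{z(\alpha^*)}\,u^{\bp(\alpha)}\,v^{\bp(\alpha^*)} .
$$
We denote by $p^{(g)}_j(n,k)$ the number of $\alpha\in\Sym{n}$ having genus
$g$, $k$ cycles and $j$ back points.
\end{definition}

The polynomial $F_n$ is homogeneous of degree $n+1$, and $p^{(g)}_j(n,k)$
is its coefficient of $a^kb^{\,n+1-2g-k}u^jv^{2g-j}$. For example,
$F_3=ab\,(a^2+3ab+b^2+uv)$.

\subsection{Narayana numbers and Eulerian polynomials}
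We index the Narayana numbers symmetrically:
$$
\Nar(r,s)=\frac{(r+s-1)!\,(r+s-2)!}{r!\,s!\,(r-1)!\,(s-1)!}
\qquad (r,s\geq 1).
$$
This is the number of noncrossing partitions of $r+s-1$ elements into $r$
blocks. Note that
\begin{equation}
\label{eq:ratio}
\frac{\Nar(r+1,s)}{\Nar(r,s)}=\frac{(r+s)(r+s-1)}{(r+1)r}.
\end{equation}

Give a list of distinct integers the weight $u$ for each descent and $v$
for each ascent. The exponential generating function of nonempty lists is
the Eulerian series
$$
T=\frac{e^{vt}-e^{ut}}{ve^{ut}-ue^{vt}}
=t+(u+v)\frac{t^2}{2!}+(u^2+4uv+v^2)\frac{t^3}{3!}+\cdots .
$$
Define $A_{n,m}(u,v)$ by
$$
\sum_n A_{n,m}(u,v)\frac{t^n}{n!}=\frac{T^m}{m!}.
$$
It is the total weight of the ways to split $\{1,\ldots,n\}$ into a set of
$m$ nonempty lists, and it is homogeneous of degree $n-m$. In particular,
$A_{n,m}(0,1)$ is the Stirling number $S(n,m)$ of the second kind.

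\section{Back points and differential operators}
\label{sec:ops}

In this section and the next we fix positive integers $M,N$ and a real
number $0<\xi<1$, and we put
\begin{equation}
\label{eq:spec}
u=\frac{\xi}{1-\xi},\qquad v=\frac{1}{1-\xi},\qquad a=uM,\qquad b=vN.
\end{equation}
Let ${\mathcal P}$ be the ring of polynomials in the variables $x_{ic}$,
where $1\leq i\leq N$ and $1\leq c\leq M$, and let
$\partial_{ic}=\partial/\partial x_{ic}$. For a differential operator $W$
with polynomial coefficients, define
$$
\langle W\rangle=(1-\xi)^{MN}\sum_{\mu}\xi^{\deg\mu}\,[\mu]\,(W\mu).
$$
The sum runs over all monomials $\mu$, and $[\mu]$ extracts the coefficient
of $\mu$. The sum converges absolutely, because these coefficients grow
polynomially with $\deg \mu$. We have $\langle 1\rangle=1$. The next lemma
is a standard form of Wick's theorem.

\begin{lemma}
\label{lem:wick}
Let $W$ be a product of variables $x_{ic}$ and derivatives $\partial_{ic}$,
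in any order. Then $\langle W\rangle$ is a sum over the perfect matchings
of the factors in which each $x_{ic}$ is matched to a $\partial_{ic}$ with
the same indices. The term of a matching is the product of the weights of
its pairs. A pair has weight $u$ if the variable is to the left of the
derivative, and weight $v$ otherwise.
\end{lemma}

\begin{proof}
Let $x$ be a variable, $\partial$ the corresponding derivative, and $W'$
any operator. Replacing $\mu$ by $x\mu$ in the defining sum gives
$\langle xW'\rangle=\xi\langle W'x\rangle$ and
$\langle W'\partial\rangle=\xi\langle \partial W'\rangle$. Hence
$$
\langle xW'\rangle=u\,\langle W'x-xW'\rangle,\qquad
\langle \partial W'\rangle=v\,\langle \partial W'-W'\partial\rangle .
$$
If $W'$ is a product of variables and derivatives, then $W'x-xW'$ is the
sum of the products obtained by deleting one factor $\partial$ from $W'$.
Likewise, $\partial W'-W'\partial$ is the sum of those obtained by deleting
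one factor $x$. The lemma follows by induction on the number of factors.
\end{proof}

The operators $E_{ij}=\sum_c x_{ic}\partial_{jc}$ define an action of the
Lie algebra $\mathfrak{gl}_N$ on ${\mathcal P}$. Consider the Gelfand
invariants
$$
G_n=\sum_{i_1,\ldots,i_n}E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ni_1}.
$$

\begin{proposition}
\label{prop:trace}
For $n\geq 1$ we have $F_n(a,b,u,v)=v\,\langle G_n\rangle$.
\end{proposition}

\begin{proof}
Write $G_n$ as the sum, over all indices, of
$$
(x_{i_1c_1}\partial_{i_2c_1})(x_{i_2c_2}\partial_{i_3c_2})\cdots
(x_{i_nc_n}\partial_{i_1c_n}).
$$
A matching is described by a permutation $\alpha$: the derivative in the
$m$th bracket is matched to the variable in bracket $\alpha(m)$. The
derivative is on the left exactly when $m<\alpha(m)$. The matching thus has
weight $u^{n-\exc(\alpha)}v^{\exc(\alpha)}$.

The indices must satisfy $c_{\alpha(m)}=c_m$ and
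$i_{\alpha(m)}=i_{\zeta_n(m)}$. In other words, $c$ is constant on the
cycles of $\alpha$, and $i$ is constant on the cycles of
$\zeta_n\alpha^{-1}$, which is conjugate to $\alpha^*$. Therefore
$$
\langle G_n\rangle=\sum_{\alpha\in\Sym{n}}
M^{z(\alpha)}N^{z(\alpha^*)}u^{n-\exc(\alpha)}v^{\exc(\alpha)}.
$$
By \eqref{eq:bp} and \eqref{eq:spec}, this is $F_n(a,b,u,v)/v$.
\end{proof}

We now compute the same trace from the eigenvalues of $G_n$. For an integer
partition $\lambda$ with at most $N$ parts, put $\ell_i=\lambda_i+N-i$, and
let $V_\lambda$ be the irreducible $\mathfrak{gl}_N$-module of highest
weight $\lambda$. Let $\varepsilon_i$ be the $i$th unit vector. For any
$\ell\in{\mathbb Z}^N$ let
$$
D(\ell)=\prod_{i<j}\frac{\ell_i-\ell_j}{j-i}.
$$
We use three classical facts.
\begin{enumerate}
\item By Cauchy's identity~\cite[I.4]{Macdonald}, the module ${\mathcal P}$
contains $s_\lambda(1^M)$ copies of $V_\lambda$, all in degree $|\lambda|$,
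and it is the direct sum of these copies. Here $s_\lambda$ is the Schur
function.
\item By Weyl's formula, $\dim V_\lambda=D(\ell)$.
\item By a theorem of Perelomov and Popov (see~\cite{PP}
or~\cite[Section 7.1]{Molev}), $G_n$ acts on $V_\lambda$ as the scalar
$$
\sum_{i=1}^N \ell_i^{\,n}\prod_{j\neq i}\frac{\ell_i-\ell_j-1}{\ell_i-\ell_j}
=\sum_{i=1}^N \ell_i^{\,n}\,\frac{D(\ell-\varepsilon_i)}{D(\ell)}.
$$
\end{enumerate}
Combined with Proposition~\ref{prop:trace}, they give the following.

\begin{corollary}
\label{cor:Phi}
For $n\geq 1$, the number $F_n(a,b,u,v)$ is the $n$th derivative at $t=0$
of
$$
\Phi(t)=v\,(1-\xi)^{MN}\sum_\lambda \xi^{|\lambda|}s_\lambda(1^M)
\sum_{i=1}^N e^{t\ell_i}D(\ell-\varepsilon_i).
$$
\end{corollary}

The series converges uniformly for $t$ near $0$, since $s_\lambda(1^M)$ and
$D(\ell-\varepsilon_i)$ are bounded by polynomials in $|\lambda|$.

\section{Counting permutations of any genus}
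\label{sec:count}

Our main counting result is the following.

\begin{theorem}
\label{thm:main}
For all $n\geq 1$, the following identity of polynomials holds:
$$
F_n(a,b,u,v)=\sum_{r,s\geq 1}\Nar(r,s)\,A_{n,r+s-1}(u,v)
\prod_{i=0}^{r-1}(a-iu)\prod_{i=0}^{s-1}(b-iv).
$$
\end{theorem}

For $u=v=1$ we have $T=t/(1-t)$, and the statement is Jackson's
formula~\cite{Jackson}. For $u=v=0$ it is the count of noncrossing
partitions by the Narayana numbers. We will derive the theorem from a
residue formula for $\Phi$. The device used in the proof, applying a shift
operator to Cauchy's identity, is familiar from the theory of Macdonald
polynomials (see~\cite[VI.3]{Macdonald} and~\cite{BC}).

\begin{proposition}
\label{prop:res}
Under \eqref{eq:spec}, for all small $t\neq 0$ we have
$$
\Phi(t)=\frac{1}{T}\,\Res_{w=0}
\left(1+\frac{uT}{1-w}\right)^{M}\left(1+\frac{vT}{w}\right)^{N}.
$$
\end{proposition}

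\begin{proof}
For $\ell\in{\mathbb Z}^N$ let $Y_\ell=\det(y_m^{\ell_j})_{1\leq m,j\leq N}$.
Let $Y=\prod_{m<j}(y_m-y_j)$. Cauchy's identity reads
\begin{equation}
\label{eq:cauchy}
\sum_\lambda \xi^{|\lambda|}s_\lambda(1^M)\,Y_\ell
=Y\prod_{m=1}^N(1-\xi y_m)^{-M},
\end{equation}
and it converges for $(y_1,\ldots,y_N)$ near $(1,\ldots,1)$.

Consider the operator that replaces $y_m$ by $e^ty_m$, divides the result
by $y_m$, and sums over $m$. Expanding the determinant shows that it sends
$Y_\ell$ to $\sum_i e^{t\ell_i}Y_{\ell-\varepsilon_i}$. Apply this operator
to \eqref{eq:cauchy}, and divide by the right hand side of
\eqref{eq:cauchy}.

On the left, the quotient $Y_{\ell-\varepsilon_i}/Y$ is either zero or the
character of an irreducible rational representation. Its value at
$(1,\ldots,1)$ is $D(\ell-\varepsilon_i)$. The series converges uniformly
near this point, so the left hand side tends to $\Phi(t)/v$ as all $y_m$
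tend to $1$.

On the right we obtain
$$
\sum_{m=1}^N\frac{1}{y_m}
\left(\frac{1-\xi y_m}{1-\xi e^ty_m}\right)^{M}
\prod_{j\neq m}\frac{e^ty_m-y_j}{y_m-y_j}.
$$
This is $-1/(e^t-1)$ times the sum of the residues, at the points
$\omega=1/y_m$, of
$$
\left(\frac{\omega-\xi}{\omega-\xi e^t}\right)^{M}
\prod_{j=1}^N\frac{e^t-\omega y_j}{1-\omega y_j}.
$$
Write the sum of residues as an integral over a small circle around $1$,
and let all $y_m$ tend to $1$. We get
$$
\Phi(t)=-\frac{v}{e^t-1}\,\Res_{\omega=1}
\left(\frac{\omega-\xi}{\omega-\xi e^t}\right)^{M}
\left(\frac{e^t-\omega}{1-\omega}\right)^{N}.
$$
Since $v-u=1$ and $u=\xi v$, we have $vT=(e^t-1)/(1-\xi e^t)$. The
substitution $\omega=1-(1-\xi e^t)w$ now gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r,s\geq 1$ we have
\begin{equation}
\label{eq:basic}
\Res_{w=0}\frac{1}{(1-w)^rw^s}=\binom{r+s-2}{s-1}
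=\frac{r!\,s!}{(r+s-1)!}\,\Nar(r,s).
\end{equation}
If $rs=0$, the residue is $1$ for $(r,s)=(0,1)$ and $0$ otherwise.
Expanding both powers in Proposition~\ref{prop:res} therefore yields
$$
\Phi(t)=b+\sum_{r,s\geq 1}\Nar(r,s)\,\frac{T^{r+s-1}}{(r+s-1)!}
\prod_{i=0}^{r-1}(a-iu)\prod_{i=0}^{s-1}(b-iv).
$$
By Corollary~\ref{cor:Phi}, the stated identity holds at all points of the
form \eqref{eq:spec}. Since $M$, $N$ and $\xi$ are arbitrary, it holds on
the hyperplane $v-u=1$. Both sides are homogeneous of degree $n+1$, so it
holds identically.
\end{proof}

\section{Extracting the coefficients in a fixed genus}
\label{sec:fixed}

Another expansion of the same residue separates the genera. Let $o(r,k)$ be
the number of permutations of $r$ elements having $k$ cycles, all of odd
length. Define the tangent numbers $\tau(n,m)$ by
$$
\sum_n\tau(n,m)\frac{t^n}{n!}=\frac{(\tan t)^m}{m!}.
$$

\begin{theorem}
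\label{thm:fixed}
Let $g\geq 0$, $k,l\geq 1$ and $n=k+l+2g-1$. Then
\begin{multline*}
\sum_{j=0}^{2g}p^{(g)}_j(n,k)\,u^jv^{2g-j}
=\frac{1}{4^g}\sum_{g_1+g_2+g_3=g}(-1)^{g_3}\Nar(k+2g_1,l+2g_2)\\
\times o(k+2g_1,k)\,o(l+2g_2,l)\,\tau(n,n-2g_3)\;
u^{2g_1}v^{2g_2}(v-u)^{2g_3}.
\end{multline*}
\end{theorem}

For $u=v$ only the terms with $g_3=0$ survive, and we recover the count
given by the decorated trees of~\cite{CFF}.

\begin{proof}
Assume \eqref{eq:spec} again, and put
$$
\Theta=\frac{T}{1+(u+v)T/2}=\frac{2}{v-u}\tanh\frac{(v-u)t}{2}.
$$
In Proposition~\ref{prop:res} substitute $w=(y-v\Theta/2)\,T/\Theta$. Then
we also have $1-w=(1-y-u\Theta/2)\,T/\Theta$. For small $t$ this gives
$$
\Phi(t)=\frac{1}{2\pi i\,\Theta}\oint_{|y|=1/2}
\left(\frac{1-y+u\Theta/2}{1-y-u\Theta/2}\right)^{M}
\left(\frac{y+v\Theta/2}{y-v\Theta/2}\right)^{N}dy .
$$
By the exponential formula,
$$
\left(\frac{1+uX/2}{1-uX/2}\right)^{a/u}
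=\sum_{r\geq 0}O_r(a,u)\frac{X^r}{r!},
\quad\mbox{where}\quad
O_r(a,u)=\sum_k o(r,k)\,a^k\left(\frac{u}{2}\right)^{r-k}.
$$
We use this with $X=\Theta/(1-y)$, and its analogue for $(b,v)$ with
$X=\Theta/y$. Integrating term by term with \eqref{eq:basic}, we find
$$
\Phi(t)=b+\sum_{r,s\geq 1}\Nar(r,s)\,O_r(a,u)\,O_s(b,v)\,
\frac{\Theta^{r+s-1}}{(r+s-1)!}.
$$
The coefficient of $t^n/n!$ in $\Theta^m/m!$ is zero if $n-m$ is odd. For
$m=n-2g_3$ it is $(-1)^{g_3}\tau(n,m)((v-u)/2)^{2g_3}$. As in the proof of
Theorem~\ref{thm:main}, the resulting formula for $F_n$ is an identity of
polynomials. It remains to take the coefficient of $a^kb^l$.
\end{proof}

Let us apply the theorem to $g=1$, where $k+l=n-1$. We have
$o(m+2,m)=\tau(m+2,m)=2\binom{m+2}{3}$, so the right hand side is
$$
\frac12\left(\binom{k+2}{3}\Nar(k+2,l)\,u^2
+\binom{l+2}{3}\Nar(k,l+2)\,v^2
-\binom{n}{3}\Nar(k,l)\,(v-u)^2\right).
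$$
Only the last term contains $uv$. Hence
$p^{(1)}_1(n,k)=\binom{n}{3}\Nar(k,l)$. This is the product formula for
which a simple explanation is sought in the last section of~\cite{CH1}.
Using \eqref{eq:ratio}, the whole expression becomes
$$
\binom{n}{3}\Nar(k,l)
\left(\frac{l-1}{2(k+1)}\,u^2+uv+\frac{k-1}{2(l+1)}\,v^2\right).
$$
Its three coefficients are the three formulas of~\cite{CH1}, and the
coefficient of $v^2$ is the number conjectured by Yip.

When $k$ and $l$ are large, the last factor is close to a perfect square.
This phenomenon persists in every genus.

\begin{theorem}
\label{thm:binomial}
Fix $g\geq 1$ and $0\leq j\leq 2g$. Let $n\to\infty$ and
$k/n\to\kappa\in(0,1)$, and put $l=n+1-2g-k$. Then
$$
p^{(g)}_j(n,k)\sim\binom{2g}{j}(1-\kappa)^j\kappa^{2g-j}\cdot
\frac{\Nar(k,l)}{g!}\left(\frac{n^3}{12\kappa(1-\kappa)}\right)^{g}.
$$
Thus the number of back points of a uniformly random permutation of genus
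$g$ with $k$ cycles tends to the binomial law with parameters $2g$ and
$1-\kappa$. In particular, such a permutation is a partition with
probability tending to $\kappa^{2g}$.
\end{theorem}

\begin{proof}
Both $o(m+2i,m)$ and $\tau(m+2i,m)$ are weighted counts of the partitions
of $m+2i$ elements into $m$ blocks of odd size. In both, a block of size
$1$ has weight $1$ and a block of size $3$ has weight $2$. For fixed $i$
and large $m$, the partitions with $i$ blocks of size $3$ dominate. So both
numbers are asymptotic to $(m^3/3)^i/i!$. By \eqref{eq:ratio},
$$
\frac{\Nar(k+2g_1,l+2g_2)}{\Nar(k,l)}\longrightarrow
\kappa^{-4g_1}(1-\kappa)^{-4g_2}.
$$
Divide the identity of Theorem~\ref{thm:fixed} by
$\Nar(k,l)(n^3/12)^g/g!$. By the multinomial theorem, its right hand side
then converges coefficientwise to
$$
\left(\frac{u^2}{\kappa}+\frac{v^2}{1-\kappa}-(v-u)^2\right)^{g}
=\frac{\big((1-\kappa)u+\kappa v\big)^{2g}}{\big(\kappa(1-\kappa)\big)^g}.
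$$
Comparing the coefficients of $u^jv^{2g-j}$ completes the proof.
\end{proof}

\section{The zeros of the genus polynomial of partitions}
\label{sec:zeros}

We now turn to partitions. Recall that $p^{(g)}_0(n,k)$ is the number of
partitions of $\{1,\ldots,n\}$ having $k$ blocks and genus $g$.

\begin{theorem}
\label{thm:zeros}
For all $1\leq k\leq n$, every zero of the polynomial
$\sum_g p^{(g)}_0(n,k)\,X^g$ is real and negative.
\end{theorem}

By Newton's inequalities, this has the following consequence.

\begin{corollary}
For all $1\leq k\leq n$, the sequence $(p^{(g)}_0(n,k))_{g\geq 0}$ is
log-concave and has no internal zeros. In particular it is unimodal.
\end{corollary}

We will work with the polynomial
$$
H_{n,k}(b)=\sum_g p^{(g)}_0(n,k)\,b^{\,n+1-k-2g}.
$$
It is the coefficient of $a^k$ in $F_n(a,b,0,1)$, so Theorem~\ref{thm:main}
gives
\begin{equation}
\label{eq:H}
H_{n,k}(b)=\sum_{s\geq 1}\Nar(k,s)\,S(n,k+s-1)\,b(b-1)\cdots(b-s+1).
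\end{equation}
Our plan is to obtain $H_{n,k}$ from a monomial by applying difference
operators, none of which creates a zero in the right half plane. The
operators depend on $b$. To describe them, define $h_m(t)$ by
\begin{equation}
\label{eq:h}
\sum_{m\geq 0}h_m(t)\,y^m=(1-ye^{t/2})^{-b-1}(1-ye^{-t/2})^{b-1}.
\end{equation}
As functions of $b$, these are Meixner--Pollaczek polynomials.

\begin{lemma}
\label{lem:egf}
For every complex $b$ we have
$$
\sum_{n\geq k}H_{n,k}(b)\frac{t^{n-1}}{(n-1)!}
=\frac{b}{k!}\;e^{bt}\,(e^{t/2}-e^{-t/2})^{k-1}\,h_{k-1}(t).
$$
\end{lemma}

\begin{proof}
The Taylor coefficients of both sides are polynomials in $b$, so we may
assume that $b$ is a positive integer. By \eqref{eq:H},
$$
\sum_n H_{n,k}(b)\frac{t^n}{n!}=\frac{1}{k!}\sum_{s\geq 1}
\binom{b}{s}\binom{k+s-2}{k-1}(e^t-1)^{k+s-1}.
$$
Differentiating and putting $s=i+1$, we get
$$
\frac{b}{k!}\,e^t(e^t-1)^{k-1}\sum_{i\geq 0}
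\binom{b-1}{i}\binom{k+i}{k-1}(e^t-1)^i .
$$
Since $\binom{k+i}{k-1}=[y^{k-1}](1-y)^{-i-2}$, the sum over $i$ equals
$$
[y^{k-1}]\,(1-y)^{-b-1}(e^t-y)^{b-1}=e^{(b-1)t}\,e^{-(k-1)t/2}\,h_{k-1}(t).
$$
Substituting this gives the stated formula.
\end{proof}

\begin{lemma}
\label{lem:factor}
If $\re b>0$, then there are complex numbers $\omega_1,\ldots,\omega_m$,
all of modulus less than $1$, such that
$$
h_m(t)=\binom{b+m}{m}\prod_{i=1}^m\left(e^{t/2}-\omega_ie^{-t/2}\right).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the function $e^{mt/2}h_m(t)$ is a polynomial of degree
$m$ in $e^t$, with leading coefficient $\binom{b+m}{m}\neq 0$. It therefore
suffices to show that $h_m(t)\neq 0$ when $\re t\geq 0$.

Write $c=\cosh(t/2)$ and $s=\sinh(t/2)$. The logarithmic derivative of
\eqref{eq:h} with respect to $y$ is $(2c+2bs-2y)/(1-2cy+y^2)$. Hence
$$
h_{m+1}=2\left(c+\frac{bs}{m+1}\right)h_m-h_{m-1},
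\qquad h_{-1}=0,\quad h_0=1 .
$$
If $s=0$, then $c=\pm1$ and $h_m=(m+1)c^m\neq 0$.

Suppose $s\neq 0$, and let $\theta=c/s$. Since $\re t\geq 0$, we have
$\re\theta\geq 0$. We show by induction on $m$ that
$$
h_{m+1}=s\,(\theta+\eta_m)\,h_m\qquad\mbox{with}\quad \re\eta_m>0 .
$$
This implies that no $h_m$ vanishes. For $m=0$ we may take
$\eta_0=\theta+2b$. For $m\geq 1$, the recurrence and the identity
$c^2-s^2=1$ give
$$
\eta_m=\frac{2b}{m+1}+\frac{1+\theta\eta}{\theta+\eta},
\qquad\mbox{where } \eta=\eta_{m-1}.
$$
The first term has positive real part. So does the second, because
$$
\re\frac{1+\theta\eta}{\theta+\eta}
=\frac{(1+|\eta|^2)\re\theta+(1+|\theta|^2)\re\eta}{|\theta+\eta|^2}.
\qedhere
$$
\end{proof}

For a polynomial $f$ and a complex number $\omega$, let
$$
(\Delta_\omega f)(x)=f(x+\tfrac12)-\omega f(x-\tfrac12).
$$
The next lemma is a variant of the argument used by A.\ Postnikov and
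R.\ Stanley~\cite{PS}, and again in~\cite{Stanley}.

\begin{lemma}
\label{lem:shift}
Let $f$ be a polynomial with no zero in the half plane $\re x>0$. Suppose
that $|\omega|<1$, or that $|\omega|=1$ and $f$ is not constant. Then
$\Delta_\omega f$ has no zero in this half plane.
\end{lemma}

\begin{proof}
Let $\re x>0$. For every zero $x_0$ of $f$ we have $\re(x-x_0)>0$, and so
$|x-x_0+\frac12|>|x-x_0-\frac12|$. Multiplying these inequalities gives
$|f(x+\frac12)|\geq|f(x-\frac12)|$, with strict inequality unless $f$ is
constant. Since $f(x+\frac12)\neq 0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Fix $b$ with $\re b>0$, and let $\omega_1,\ldots,\omega_{k-1}$ be given by
Lemma~\ref{lem:factor} for $m=k-1$. As a function of $x$, the exponential
$e^{xt}$ is an eigenfunction of $\Delta_\omega$, with eigenvalue
$e^{t/2}-\omega e^{-t/2}$. Taking the coefficient of $t^{n-1}/(n-1)!$ in
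Lemma~\ref{lem:egf} therefore gives
$$
H_{n,k}(b)=\frac{b}{k!}\binom{b+k-1}{k-1}
\left(\Delta_{\omega_1}\cdots\Delta_{\omega_{k-1}}\,
\Delta_1^{k-1}\,x^{n-1}\right)\Big|_{x=b}.
$$
The monomial $x^{n-1}$ has no zero with $\re x>0$. Since $n\geq k$, each of
the $k-1$ operators $\Delta_1$ is applied to a nonconstant polynomial. Thus
Lemma~\ref{lem:shift} applies at every step, and $H_{n,k}(b)\neq 0$.

The polynomial $H_{n,k}$ is even or odd, so it has no zero with $\re b<0$
either. All its zeros are therefore on the imaginary axis. Finally
$p_0^{(0)}(n,k)>0$, and the theorem follows by putting $X=b^{-2}$.
\end{proof}

\section{The genus of a random partition}
\label{sec:random}

Let ${\mathbf g}$ be the genus of a uniformly random partition of
$\{1,\ldots,n\}$ into $k$ blocks. Let $\mu$ and $\sigma^2$ be its mean and
variance. If $k=1$ then ${\mathbf g}=0$, and in general
$2{\mathbf g}\leq n-k$. A Gaussian limit is thus possible only if $k\geq 2$
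and $n-k\to\infty$. These conditions are also sufficient.

\begin{theorem}
\label{thm:llt}
There are absolute constants $c_1,c_2>0$ such that
\begin{equation}
\label{eq:var}
\sigma^2\geq c_1\log(n-k)-c_2\qquad\mbox{for all } 2\leq k\leq n-2 .
\end{equation}
As $n-k\to\infty$, uniformly in $k\geq 2$ and in the integer $g$, we have
$$
\sigma\,\frac{p^{(g)}_0(n,k)}{S(n,k)}
=\frac{1}{\sqrt{2\pi}}\,e^{-(g-\mu)^2/(2\sigma^2)}
+O\!\left(\frac{1}{\sqrt{\log(n-k)}}\right).
$$
\end{theorem}

The passage from real zeros to a limit law is classical, and goes back to
L.\ Harper~\cite{Harper}. The work lies in proving \eqref{eq:var} for all
$k$ at once. We will read the variance off the values of $H_{n,k}$ at $1$,
$2$ and $3$. These involve the ratios
$$
\rho_k=k(k+1)\,\frac{S(n,k+1)}{S(n,k)}.
$$

\begin{lemma}
\label{lem:rho}
Let $m=n-k\geq 1$. Then
$$
\max\left(2m,\;2k\,(2^{m/k}-1)\right)\leq\rho_k
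\leq 2m\left(1+\frac1k\right)^{m-1}.
$$
\end{lemma}

\begin{proof}
Count in two ways the pairs of partitions, with $k$ and $k+1$ blocks, in
which the second refines the first. This shows that $\rho_k/2$ is the
average of $\sum_B(2^{|B|-1}-1)$, where $B$ runs over the blocks of a
partition with $k$ blocks. The lower bounds follow from
$2^{|B|-1}-1\geq|B|-1$ and from convexity, respectively.

For the upper bound, let $U_k$ be the sum of $k$ independent uniform random
variables on $[0,1]$. Its moment generating function is $((e^t-1)/t)^k$.
Hence $k!\,S(n,k)=(n!/m!)\,{\mathbb E}\,U_k^m$, and
$$
\rho_k=km\,\frac{{\mathbb E}\,U_{k+1}^{m-1}}{{\mathbb E}\,U_k^m}.
$$
The variable $U_{k+1}/(k+1)$ is an average of $k+1$ variables, each
distributed as $U_k/k$. By Jensen's inequality,
${\mathbb E}\,U_{k+1}^{m-1}\leq(1+1/k)^{m-1}\,{\mathbb E}\,U_k^{m-1}$.
Moreover $U_k$ and $U_k^{m-1}$ are nonnegatively correlated, so
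${\mathbb E}\,U_k^m\geq(k/2)\,{\mathbb E}\,U_k^{m-1}$. Together these give
the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Write $H=H_{n,k}$. By Theorem~\ref{thm:zeros}, $H(b)$ is a constant times a
power of $b$ times $\prod_i(b^2+r_i)$, with all $r_i>0$. Thus ${\mathbf g}$
is distributed as a sum of independent Bernoulli variables with means
$r_i/(1+r_i)$, and
$$
\sigma^2=\sum_i\frac{r_i}{(1+r_i)^2}.
$$
For any such sum with $\sigma>0$, the quantity
$\sigma\,{\mathbb P}({\mathbf g}=g)$ differs from the standard Gaussian
density at $(g-\mu)/\sigma$ by at most an absolute constant times
$1/\sigma$ (see~\cite{Pitman}). So it suffices to prove \eqref{eq:var}.

Let $\gamma=\log(3/2)/\log 2=0.5849\ldots$, and put
$$
L=\log\frac{H(3)}{H(2)}-\gamma\log\frac{H(2)}{H(1)}.
$$
By the choice of $\gamma$, a power of $b$ contributes nothing to $L$. Hence
$$
L=\sum_i d(r_i),\qquad\mbox{where}\quad
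d(r)=\log\frac{9+r}{4+r}-\gamma\log\frac{4+r}{1+r}.
$$
The function $d$ is smooth on $[0,\infty)$, vanishes at $0$, and is
$O(1/r)$ at infinity. So $d(r)\leq C\,r/(1+r)^2$ for an absolute constant
$C$, and therefore $L\leq C\sigma^2$. It remains to bound $L$ from below.

By \eqref{eq:H},
$$
H(1)=S(n,k),\qquad \frac{H(2)}{H(1)}=2+\rho_k,\qquad
\frac{H(3)}{H(1)}\geq\frac{\rho_k\,\rho_{k+1}}{2}.
$$
Since $\rho_k\geq 2$, it follows that
\begin{equation}
\label{eq:eL}
e^L\geq\frac{\rho_k\,\rho_{k+1}}{2\,(2\rho_k)^{1+\gamma}}
\geq\frac{\rho_{k+1}}{8\,\rho_k^{\gamma}}.
\end{equation}

Let $m=n-k\geq 2$ and $x=(m-1)/(k+1)$, and suppose first that $k\geq 3$.
Then $(1+1/k)^{k+1}\leq(4/3)^4$, so Lemma~\ref{lem:rho} gives
$$
\rho_k\leq 2m\,(4/3)^{4x},\qquad
\rho_{k+1}\geq 2(m-1)\,\frac{2^x-1}{x}.
$$
Now $(4/3)^{4\gamma}=1.96\ldots$ is less than $2$. Therefore the function
$(4/3)^{-4\gamma x}(2^x-1)/x$ has a positive lower bound on $(0,\infty)$.
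By \eqref{eq:eL}, $e^L$ is at least a positive absolute constant times
$m^{1-\gamma}$.

Finally, let $k=2$. For fixed $j$ we have $S(n,j)\sim j^n/j!$. So $\rho_2$
and $\rho_3$ are of the order of $(3/2)^n$ and $(4/3)^n$, respectively.
Since $(3/2)^\gamma=1.26\ldots$ is less than $4/3$, the bound \eqref{eq:eL}
grows exponentially with $n$. This proves \eqref{eq:var} in both cases.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Cori and Hetyei~\cite{CH1} asked for a partial order on the permutations of
genus one in which partitions are dual to permutations with two back
points. The absolute order provides one, in every genus. Among the
permutations of genus $g$, let $\alpha\tau$ cover $\alpha$ whenever the
transposition $\tau$ joins two cycles of $\alpha$. Then
$(\alpha\tau)^*=\tau\alpha^*$ has one cycle more than $\alpha^*$, so the
map $\alpha\mapsto\alpha^*$ is an anti-automorphism. A transposition adds
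at most one excedance, so by \eqref{eq:bp} the number of back points weakly
increases along the order. The partitions thus form an order ideal, whose
dual is the filter of permutations with $2g$ back points. The permutations
with $g$ back points form a self-dual subposet. We do not know whether
these posets have the Sperner property.

Theorem~\ref{thm:zeros} does not extend to a positive number of back
points. By Theorem~\ref{thm:main}, the coefficient of $au$ in
$\sum_nF_n(a,b,u,1)\,t^n/n!$ is $b\,e^{bt}(\sinh t-t)$. This means that
$p^{(g)}_1(n,1)=\binom{n}{2g+1}$ for $g\geq 1$. After rescaling, the
corresponding polynomials converge to $(\sinh t-t)/t^3$. That function has
infinitely many zeros, none of them on the real or imaginary axis. So for
large $n$ the genus polynomial of this family has nonreal zeros.

Two other extensions remain open. The first is whether the polynomial in
Theorem~\ref{thm:fixed} has only real zeros as a polynomial in $u/v$. Our
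explicit formula shows that this is so in genus one, and
Theorem~\ref{thm:binomial} is consistent with it. The second is whether
Theorem~\ref{thm:zeros} holds when the size of every block is prescribed,
as Stanley's theorem does for permutations. Our method gives no information
here, since it treats all cycles alike.

Finally, our proof of Theorem~\ref{thm:main} is not bijective, but the
statement suggests a bijection. Color the cycles of $\alpha$ surjectively
with $r$ colors, and those of $\alpha^*$ surjectively with $s$ colors. The
theorem says that these colored permutations are equinumerous with pairs of
the following kind. The first entry is a rooted bicolored plane tree with
$r$ labeled black and $s$ labeled white vertices. The second is a splitting
of $\{1,\ldots,n\}$ into $r+s-1$ lists. Moreover, $\exc(\alpha)-s+1$ is
distributed as the total number of ascents in the lists. A direct
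correspondence with this property would show how back points are encoded in
the tree models of unicellular maps.

\end{document}
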